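\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BBn}{\mathbb{B}^n}
\newcommand{\SSn}{\mathbb{S}^{n-1}}
\newcommand{\cHn}{\mathcal{H}^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Worst-case surface area and volume deviation\\ between convex bodies and polytopes}
\author{Claude}
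\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every convex body in $\RR^n$ can be approximated by an inscribed polytope with $N$ vertices with a relative error of order $nN^{-2/(n-1)}$. For a fixed smooth body and large $N$, polytopes in arbitrary position are known to do better by at least a factor $n$. It is shown that in the worst case they gain at most a power of $\log n$. This holds for every $N$, and for both the surface area deviation and the volume deviation. The proof combines a random construction with arguments from convex geometry and information theory.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

How many vertices does a polytope need in order to approximate a convex body in $\RR^n$ to a given accuracy? For inscribed polytopes the answer is known up to absolute constants in the error. Following Bronshtein and Ivanov \cite{BI}, it was shown in \cite{GMR} that $N$ vertices always suffice for a relative volume error of order $nN^{-2/(n-1)}$, and by \cite{NNR} the same is true for the surface area. The Euclidean ball shows that this cannot be improved \cite{GRS}. In the case of the volume it is exactly the worst body, by a theorem of Macbeath \cite{Macbeath}.

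It has been known since \cite{LSW} that much can be gained if the polytope is allowed to cross the boundary of the body. For the ball the factor $n$ disappears, both for the volume \cite{LSW} and for the surface area \cite{HSW}. Grote and Werner \cite{GW} and Grote, Th\"ale and Werner \cite{GTW} extended these two results to all smooth convex bodies with positive curvature. Recently Gorodzha, Hoehner and Kur \cite{GHK} showed that for the volume the gain is even of order $n^{3/2}$. For a general body, however, all these results require $N$ to exceed a threshold which depends on the body.

This leaves open whether the gain is available for all convex bodies at a given number of vertices. It was shown in \cite{GHK} that Macbeath's theorem fails in arbitrary position, because the cube requires exponentially many vertices and the ball does not. But the cube has only $2^n$ vertices. For larger $N$ the best lower bound we are aware of is the one for the ball, and it differs from the general upper bound by a factor $n^{3/2}$. In this paper we close this gap up to logarithms. It turns out that the upper bound is the correct one: for the worst body, polytopes in arbitrary position are hardly better than inscribed ones.

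\subsection{Result}

A convex body is a compact convex subset of $\RR^n$ with interior points, and all polytopes are assumed to be convex bodies. We write $S(K)=\cHn(\partial K)$ for the surface area, extended by continuity to compact convex sets. The surface area deviation and the volume deviation of two convex bodies are
\begin{align*}
\Delta_s(K,P)&:=S(K)+S(P)-2S(K\cap P),\\
\Delta_v(K,P)&:=\vol(K)+\vol(P)-2\vol(K\cap P).
\end{align*}
If the interiors of $K$ and $P$ meet, then $\Delta_s(K,P)=\cHn(\partial(K\cup P))-\cHn(\partial(K\cap P))$, which is the definition used in \cite{GTW,HSW}. Throughout, $c$ and $C$ denote positive absolute constants whose values may vary. Our main result is the following lower bound, in which nothing is assumed about the position of the polytope.

\begin{thm}\label{main}
There are absolute constants $A$ and $n_0$ with the following property. For all $n\ge n_0$ and $0<\varepsilon\le(\log n)^{-A}$ there is an origin-symmetric convex body $K\subset\RR^n$ of class $C^2_+$ such that every polytope $P$ with
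$$
\Delta_s(K,P)\le\varepsilon\,S(K)\qquad\text{or}\qquad\Delta_v(K,P)\le\varepsilon\vol(K)
$$
has at least
$$
\Big(\frac{n}{\varepsilon(\log n)^A}\Big)^{\frac{n-1}{2}}
$$
vertices.
\end{thm}

This determines the worst-case errors
$$
E_s(n,N):=\sup_K\inf_P\frac{\Delta_s(K,P)}{S(K)},\qquad E_v(n,N):=\sup_K\inf_P\frac{\Delta_v(K,P)}{\vol(K)},
$$
where $K$ runs through all convex bodies in $\RR^n$ and $P$ through all polytopes with at most $N$ vertices.

\begin{cor}\label{cor}
For all $n\ge n_0$, all $N\ge n+1$ and $E\in\{E_s,E_v\}$,
$$
\frac{1}{2(\log n)^A}\min\big\{1,nN^{-\frac2{n-1}}\big\}\le E(n,N)\le C\min\big\{1,nN^{-\frac2{n-1}}\big\}.
$$
The upper bound is achieved by inscribed polytopes.
\end{cor}

Let us compare this with the results mentioned above. The main theorem of \cite{GTW} implies that for every $K$ of class $C_+^2$ and every $N\ge N_K$ there is a polytope $P$ with $N$ vertices and
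\begin{equation}\label{GTWbound}
\Delta_s(K,P)\le C\,N^{-\frac2{n-1}}\,S(K).
\end{equation}
The same bound for the relative volume deviation follows from \cite{GW}. Corollary \ref{cor} shows that in high dimensions $N_K$ cannot be replaced by a number depending only on $n$. Indeed, for every $N\ge n^{(n-1)/2}$ there is a body of class $C^2_+$ for which \eqref{GTWbound} fails by a factor $n^{1-o(1)}$, and this is essentially the largest possible factor.

For the unit ball $\BBn$ and $N\ge e^{Cn}$, the best relative volume deviation has order $n^{-1/2}N^{-2/(n-1)}$, see \cite{GHK}. Thus the ball is better than the worst body by a factor $n^{3/2-o(1)}$ once $N\ge n^{(n-1)/2}$. For the accuracy $\varepsilon=(\log n)^{-A}$ the contrast is even stronger. By \cite{GHK} the ball then needs only $\exp(n^{1/2+o(1)})$ vertices in volume deviation. The body in Theorem \ref{main} needs $n^{n/2-o(n)}$ vertices, and the exponent $n/2$ is optimal.

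\begin{remark}
The proof gives $A=101$, and we have not tried to reduce this value. We do not know whether a logarithmic factor is really present in Corollary \ref{cor}. Also, the theorem makes no statement about errors larger than $(\log n)^{-A}$.
\end{remark}

The body $K$ is essentially a ball from which many small random caps have been cut off. Removing caps is a classical device in metric entropy \cite{Dudley}, and random half-spaces are used in a similar way in \cite{Nazarov}. Here an entropy argument is of no use, since the polytopes to be excluded have far more vertices than $K$ has caps. Instead we show that a good approximant $P$ inherits most of the cutting hyperplanes, up to small errors. These force the caps of $P$ to be round at every scale in a wide range. Consequently a vertex of the facet containing a random point of $\partial P$ helps to locate this point at each of these scales. Adding up the information over the scales bounds the number of vertices from below.

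Section \ref{sec:aux} collects auxiliary results, and Section \ref{sec:proof} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Tools from convex and integral geometry}

We write $B(b,s)$ for the closed ball with centre $b$ and radius $s$, and $\mu$ for the uniform probability measure on $\SSn$. The measure $m(\phi)$ of a spherical cap of angular radius $\phi$ is a log-concave function of $\phi$. It satisfies $m(\phi)\le(C\phi)^{n-1}$, and for $\phi\le\pi/4$ it lies between two constant multiples of $n^{-1/2}\sin^{n-1}\phi$.

The upper bound in Corollary \ref{cor} comes from the theorem of Nasz\'odi, Nazarov and Ryabogin \cite{NNR}.

\begin{prop}\label{NNR}
If $K$ has its centroid at the origin and $0<\tau<1/2$, there is a polytope $P$ with at most $(C/\tau)^{(n-1)/2}$ vertices such that $(1-\tau)K\subset P\subset K$.
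\end{prop}

Next we restate Cauchy's surface area formula \cite{Schneider}. At a point $x\in\partial K$ with a unique outer unit normal $\nu$, a \emph{random line} is a line $x+\RR\omega$, where $\omega\in\SSn$ has density proportional to $|\ip\omega\nu|$.

\begin{prop}\label{Cauchy}
If $K'$ is a compact convex subset of a convex body $K$, then
$$
S(K)-S(K')=\int_{\partial K}\PP(\text{the random line at $x$ misses $K'$})\,\cHn(\dint x).
$$
\end{prop}

For every unit vector $e$ and $0\le t\le 1/n$ we have
\begin{equation}\label{slab}
\PP(\ip\omega e^2\le t)\ge\PP(\ip\omega\nu^2\le t)=1-(1-t)^{\frac{n-1}2}\ge c\,nt .
\end{equation}
The first inequality holds because the two slabs have the same uniform measure and the density of $\omega$ is smallest on the second one.

We also need three elementary lemmas. The first passes from values to gradients.

\begin{lem}\label{grad}
Let $u,v\ge0$ be sublinear functions on $\RR^n$, each bounded by $3$ on a subset of $\SSn$ of measure at least $9/10$. Then $g=v-u$ satisfies, for $0<\delta\le1$,
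$$
\int_{\{|g|<\delta\}}|\nabla g|^2\,\dint\mu\le Cn\delta .
$$
\end{lem}
\begin{proof}
Borell's lemma \cite[Appendix III]{MS}, applied to the Gaussian measure and the seminorm $\max\{v(x),v(-x)\}$, gives $\int v\,\dint\mu\le C$. If $\Delta$ is the spherical Laplacian, then $\Delta v+(n-1)v$ is a non-negative measure of total mass $(n-1)\int v\,\dint\mu$. Hence $\Delta v$ has total variation at most $Cn$, and the same holds for $\Delta u$. Integrating the truncation $\max\{-\delta,\min\{g,\delta\}\}$ against $-\Delta g$ gives the claim for the tangential part of $\nabla g$. The radial part equals $g$.
\end{proof}

\begin{lem}\label{diam}
Let $F\subset\RR^n$ be an $(n-1)$-simplex. If $\big||x|^2-1\big|\le\tau$ on at least $9/10$ of its area, then $F$ has diameter at most $Cn\sqrt\tau$.
\end{lem}
\begin{proof}
Let $y,y'\in F$ and $t=1/(10n)$. For $w$ uniform in $F$, each of the three points $(1-t)w+ty''$ with $y''\in\{y,y',(y+y')/2\}$ violates the assumed inequality with probability at most $(1-t)^{1-n}/10\le1/9$. So for some $w$ all three satisfy it. The second difference of $|x|^2$ at these points is $t^2|y-y'|^2/2$, and it is at most $4\tau$.
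\end{proof}

The third lemma is the dyadic argument familiar from approximately convex functions \cite{HU}. Its role here is close to that of the ``geometric lemma'' studied by Milman and Szarek \cite{MSz}.

\begin{lem}\label{affine}
Let $F$ be a simplex with vertices $y_1,\dots,y_k$, let $s$ be an affine function, and let $b:F\to\cL\subset\RR^n$ satisfy $|y-b(y)|\le s(y)$. Suppose that $G\in\RR^n$ satisfies
\begin{equation}\label{span}
|\ip Gw|\le\tau|w|\quad\text{for all }w\in\operatorname{span}\{b_1-b_0,b_2-b_0\},\quad b_0,b_1,b_2\in\cL .
\end{equation}
Then, for every convex combination $x=\sum_j\lambda_jy_j$ with positive weights,
$$
\Big|\Big\langle G,\,b(x)-\sum_j\lambda_jb(y_j)\Big\rangle\Big|\le2\tau\lceil\log_2k\rceil\,s(x).
$$
\end{lem}
\begin{proof}
The case $k=1$ is trivial. Otherwise split the vertices into two groups of size at most $\lceil k/2\rceil$, and write accordingly $x=\lambda x'+(1-\lambda)x''$. The vector $w=b(x)-\lambda b(x')-(1-\lambda)b(x'')$ is as in \eqref{span}, and
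$$
|w|\le s(x)+\lambda s(x')+(1-\lambda)s(x'')=2s(x).
$$
Now apply induction to $x'$ and $x''$.
\end{proof}

\subsection{Tools from probability and information theory}

Unions of at most $k\ge2$ half-spaces in $\RR^n$ form a class of Vapnik--Chervonenkis dimension at most $Cnk\log k$, see \cite{BEHW}. The uniform law of large numbers \cite[Section 8.3]{Vershynin} therefore gives the following.

\begin{prop}\label{VC}
Let $q_1,\dots,q_M$ be independent and identically distributed in $\RR^n$. Then
$$
\EE\sup_U\Big|\frac{\#\{i:q_i\in U\}}M-\PP(q_1\in U)\Big|\le C\sqrt{\frac{nk\log k}M},
$$
where $U$ runs through all unions of at most $k$ half-spaces.
\end{prop}

Finally we recall the relation between mutual information $I(\,\cdot\,;\,\cdot\,)$ and the mean square error of estimation, due to Duncan \cite{Duncan}; see also \cite{GSV}.

\begin{prop}\label{Duncan}
Let $X$ be a square integrable random vector in $\RR^n$ and $(B_t)$ an independent standard Brownian motion. Let $\cF_t$ be generated by $(\tau X+B_\tau)_{\tau\le t}$. Then
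$$
I(X;\cF_t)=\frac12\int_0^t\EE\big|X-\EE[X\mid\cF_\tau]\big|^2\,\dint\tau .
$$
\end{prop}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Preliminaries}

We assume throughout that $n$ exceeds a large absolute constant. All constants in $O(\,\cdot\,)$-terms are absolute, and $C_1,C_2,C_3$ are absolute constants which keep their values. Put $\eta:=(\log n)^{-4}$, let $0<\varepsilon\le\eta^{17}$, and define
$$
\delta:=\frac{\varepsilon}{\eta^3n},\qquad r_1:=\eta^{-4}\sqrt{n\delta},\qquad r_2:=\min\{\eta^4\sqrt n\,r_1,\ \eta^3\}.
$$
Then $n\delta\le\eta^{14}$ and $r_1\le r_2\le\eta^3$. The numbers $r_1,r_2$ will be the radii of the caps which are cut off. The \emph{scales} are the numbers
$$
R_l:=2^{-l}\eta^3r_2,\qquad l=0,\dots,J,
$$
where $J$ is maximal with $R_J\ge r_1/(\eta\sqrt n)=\eta^{-5}\sqrt\delta$. Note that $n^{1/3}\le2^J\le n$.

To a scale $R$ we attach the index $k=1$ if $R\le\eta^3r_1$ and $k=2$ otherwise. Writing $r=r_k$ and $L:=nR^2/(2r^2)$, we have
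\begin{equation}\label{range}
\frac r{\eta\sqrt n}\le R\le\eta^3r,\qquad\frac1{2\eta^2}\le L\le\eta^6n,\qquad\delta\le\eta^{10}R^2 .
\end{equation}

\subsection{The probabilistic construction}

For $p\in\RR^n$ let $D_p:=\{\theta\in\SSn:\ip p\theta>1\}$. Let $\Pi_1,\Pi_2$ be independent rotation invariant Poisson processes, where $\Pi_k$ lives on the sphere of radius $(1+r_k^2)^{1/2}$. The intensities are chosen so that a given point of $\SSn$ lies on average in $\eta$ of the caps $D_p$, $p\in\Pi_k$. With $\Pi:=\Pi_1\cup\Pi_2\cup(-\Pi_1)\cup(-\Pi_2)$ we define
$$
u(x):=\eta|x|+(1-\eta)\max\Big\{|x|,\max_{p\in\Pi}\ip px\Big\},\qquad K:=\{u\le1\}.
$$
The function $u$ is a $2$-Lipschitz norm, and $\frac12\BBn\subset K\subset\BBn$. The body $K$ will be smoothed at the very end.

The term $\eta|x|$ makes $K$ uniformly convex. Let $x,y\in\partial K$ and let $\xi$ be a subgradient of $u$ at $x$. Then
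$$
\ip\xi{x-y}\ge\eta\big(|y|-\ip{x/|x|}y\big)\ge c\eta|x-y|^2,
$$
since the radial function of $K$ is Lipschitz with an absolute constant. Hence, for some $\varrho$ with $1\le\varrho\le C/\eta$,
\begin{equation}\label{ball}
K\subset B(x-\varrho\nu,\varrho)\quad\text{for all $x\in\partial K$ and all outer unit normals $\nu$ at $x$.}
\end{equation}

Fix a scale $R$. The \emph{cloud} of $z\in\SSn$ is the set of all $p\in\Pi_k$ with $\ip pz>1-R^2/2$. For such $p$ put $q_p:=p-\ip pzz$, so that $|q_p|\le2r$. Let $\phi<\phi'$ be the angular radii of $D_p$ and of $\{z\in\SSn:\ip pz>1-R^2/2\}$. Direct calculation gives
\begin{equation}\label{angles}
\frac{\sin^2\phi'}{\sin^2\phi}=1+\frac{R^2-R^4/4}{r^2},\qquad\phi'-\phi\le\frac{R^2}{2r}.
\end{equation}
By \eqref{range}, the expected size $M:=\eta\,m(\phi')/m(\phi)$ of a cloud thus satisfies $\log M=(1+O(\eta))L$. Put $M':=\lfloor M^{1-\eta}\rfloor$. We call the cloud \emph{regular} if the following hold.
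\begin{itemize}
\item[(R1)] It has between $M/2$ and $2M$ points.
\item[(R2)] For each unit vector $w$, at most a fraction $n^{-7}$ of its points satisfy $\ip{q_p}w\ge\eta^3r/2$.
\item[(R3)] Whenever $w_1,\dots,w_{M'}\in z^\perp$ are unit vectors with $\ip{w_i}{w_j}\le\eta$ for $i\ne j$, at most a fraction $n^{-7}$ of its points satisfy $\max_j\ip{q_p}{w_j}\le(1-C_1\eta)R$.
\end{itemize}

\begin{lem}\label{construction}
For a suitable $C_1$ there is a realization of $\Pi_1,\Pi_2$ such that
$$
\mu(u>1)\le C\eta,\qquad\mu(u>1+1/n)\le C\eta^2,\qquad\sum_{p\in\Pi}\mu\Big(D_p\cap\bigcup_{p'\in\Pi\setminus\{p\}}D_{p'}\Big)\le C\eta^2,
$$
and such that, at each scale, the cloud of $z$ is regular outside a set of measure at most $\eta$.
\end{lem}
\begin{proof}
The expectations of the three displayed quantities are at most $4\eta$, $C\eta\exp(-c/r_2^2)$ and $16\eta^2$, respectively. For the last one we use Mecke's formula and $D_p\cap D_{-p}=\emptyset$. By Markov's inequality it now suffices to show that a fixed cloud is regular with probability at least $1-C/n^2$.

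Property (R1) follows from Chebyshev's inequality. Given their number, the $q_p$ are independent copies of a vector $q=|q|\,\Gamma/|\Gamma|$, where $\Gamma$ is standard Gaussian in $z^\perp$. With probability at least $1-C\exp(-c\eta^2n)$ we have $|q|\ge(1-\eta)r$ and $|\Gamma|\le(1+\eta)\sqrt n$. The event in (R2) has probability at most $\exp(-c\eta^6n)$ for $q$.

For (R3), Slepian's inequality \cite[Section 7.2]{Vershynin} shows that $\max_j\ip\Gamma{w_j}$ stochastically dominates
$$
\sqrt{1-\eta}\max_{1\le j\le M'}g_j+\sqrt\eta\,g_0,
$$
where the $g_j$ are independent standard Gaussian variables. Since $\eta L\ge(\log n)^4/2$, with probability at least $1-n^{-10}$ we have both $\max_jg_j\ge(1-\eta)\sqrt{2\log M'}$ and $\sqrt\eta\,g_0\ge-\eta\sqrt{2L}$. As $r\sqrt{2L/n}=R$, the event in (R3) has probability at most $2n^{-10}$ for $q$, if $C_1$ is large enough.

Finally, apply Proposition \ref{VC} to unions of $M'$ half-spaces. On (R1), the expected uniform deviation is at most $CnM^{-\eta/2}\le n^{-10}$. So the deviation is at most $n^{-8}$ with probability at least $1-n^{-2}$, which gives (R2) and (R3).
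\end{proof}

We fix such a realization from now on. We also fix a polytope $P$ with $N$ vertices which satisfies $\Delta_s(K,P)\le\varepsilon S(K)$ or $\Delta_v(K,P)\le\varepsilon\vol(K)$.

\subsection{From the deviations to the gauge function}

The assumption on $P$ is used only through the next lemma.

\begin{lem}\label{gauge}
The origin is an interior point of $P$, and $\vol(P)\le(1+\eta)\vol(\BBn)$. If $v$ is the gauge function of $P$ and $g:=v-u$, then
$$
\mu(|g|\ge\delta)\le C\eta^2\qquad\text{and}\qquad\mu(|\nabla g|>\eta^3r_1/4)\le C\eta^2 .
$$
\end{lem}
\begin{proof}
The last inequality follows from the preceding one and Lemma \ref{grad}, because $n\delta/(\eta^3r_1)^2=\eta^2$. By Lemma \ref{construction}, in estimating $\mu(|g|\ge\delta)$ we may restrict ourselves to directions with $u\le1+1/n$.

Suppose first that $\Delta_v(K,P)\le\varepsilon\vol(K)$. The first two claims are clear, since $K$ is symmetric. Moreover $\int|u^{-n}-v^{-n}|\,\dint\mu\le\varepsilon$. The integrand is at least $cn\delta=c\varepsilon/\eta^3$ in the directions to be estimated, and the claim follows.

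Now suppose that $\Delta_s(K,P)\le\varepsilon S(K)$. Then both $S(K)-S(K\cap P)$ and $S(P)-S(K\cap P)$ are at most $\varepsilon S(K)$. In particular $S(P)\le(1+\varepsilon)S(\BBn)$, and the isoperimetric inequality gives the volume bound.

Let $x\in\partial K$ have a unique normal $\nu$, and suppose that some $\xi$ satisfies $\ip\xi x\ge1+\delta/2$ and $\ip\xi\cdot\le1$ on $P$. We claim that the random line at $x$ misses $K\cap P$ with probability at least $c\eta n\delta$. Write its inward direction as $\omega=-t\nu+\sqrt{1-t^2}\,\omega'$, where $\omega'$ is uniform on the unit sphere of $\nu^\perp$ and independent of $t$. Let $\xi'$ be the projection of $\xi$ onto $\nu^\perp$. Since $\ip x\nu\ge1/2$ and $|x|\le1$, we have $\ip\xi\nu\le2(\ip\xi x+|\xi'|)$. By \eqref{slab}, with probability at least $c\eta n\delta$,
$$
t^2\le\frac\delta{16\varrho}\qquad\text{and}\qquad\ip{\xi'}{\omega'}\ge4t|\xi'|.
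$$
Here the second condition has conditional probability at least $1/4$, as $4t\le\eta^7/\sqrt n$. On this event $\ip\xi\omega\ge-2t\ip\xi x$. By \eqref{ball} the chord of $K$ on the line has length at most $2\varrho t$. So on this chord $\ip\xi\cdot\ge(1+\delta/2)(1-\delta/4)>1$, which proves the claim.

By Proposition \ref{Cauchy}, such points $x$ have total area at most $C\varepsilon S(K)/(\eta n\delta)=C\eta^2S(K)$. If the origin were not an interior point of $P$, they would fill half of $\partial K$. Thus $v$ is well defined. If $g(\theta)\ge\delta$, then $x=\theta/u(\theta)$ is such a point, with $\xi$ a subgradient of $v$ at $x$.

If $g(\theta)\le-\delta$, then $x=\theta/v(\theta)\in\partial P$ has $u(x)\ge1+\delta/2$, and hence distance at least $\delta/4$ from $K$. Apply \eqref{ball} at the point of $K$ nearest to $x$, with the normal $e$ pointing towards $x$. A line through $x$ with $\ip\omega e^2\le\delta/(8\varrho)$ misses the resulting ball. By \eqref{slab} and Proposition \ref{Cauchy}, now for $K\cap P\subset P$, these points of $\partial P$ also have total area at most $C\eta^2S(K)$.

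In both cases the points in question have norm at least $(1+1/n)^{-1}$. So their directions have measure at most $C\eta^2$.
\end{proof}

Triangulate $\partial P$ without introducing new vertices, and let
$$
\Omega:=\{x\in\partial P:|v(x/|x|)-1|<\delta\}.
$$
We call a simplex of the triangulation \emph{good} if $\Omega$ covers at least $9/10$ of its area. By Lemma \ref{diam},
\begin{equation}\label{small}
\text{good simplices have diameter at most }Cn\sqrt\delta .
\end{equation}
A point $x\in\Omega$ is \emph{typical} if it lies in the relative interior of a good simplex and all its barycentric coordinates are at most $3(\log n)/n$.

\begin{lem}\label{typical}
The directions of the typical points have measure at least $1-C\eta$.
\end{lem}
\begin{proof}
The directions of $\Omega$ have measure at least $1-C\eta$ by Lemmas \ref{construction} and \ref{gauge}. Let $V$ be the measure on $\partial P$ which corresponds to $v^{-n}\,\dint\mu$ under radial projection. It has total mass $\vol(P)/\vol(\BBn)\le1+\eta$, and it is a multiple of the area on each simplex. On $\Omega$ the density $v^{-n}$ is $1+O(\eta)$. Hence $V(\partial P\setminus\Omega)\le C\eta$, and the simplices which are not good have total mass at most $C\eta$. In each simplex, the points with a barycentric coordinate above $3(\log n)/n$ form a fraction at most $n(1-3(\log n)/n)^{n-1}\le1/n$. Passing back from $V$ to $\mu$ on $\Omega$ gives the claim.
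\end{proof}

\subsection{Covering the caps of $P$ by few balls}

Fix a scale $R$. We first show that $P$ inherits half of a cloud as supporting hyperplanes.

\begin{lem}\label{inherit}
For all $z\in\SSn$ outside a set of measure $C\eta$, the cloud of $z$ is regular, and there are a set $\mathcal I$ containing at least half of its points and vectors $\xi_p$, $p\in\mathcal I$, such that
$$
\ip{\xi_p}\cdot\le1\text{ on }P,\qquad\ip{\xi_p}z\ge1-\big(\tfrac12+\eta\big)R^2,\qquad|\xi_p-z-(1-\eta)q_p|\le\eta^3r .
$$
\end{lem}
\begin{proof}
Call $\theta\in D_p$ \emph{good for $p$} if it lies in the closure of no other cap, $v$ is differentiable at $\theta$, $|g(\theta)|<\delta$ and $|\nabla g(\theta)|\le\eta^3r_1/4$. By Lemmas \ref{construction} and \ref{gauge}, the measures of the sets $\{\theta\in D_p:\theta\text{ is not good for }p\}$ add up to at most $C\eta^2$.

Suppose that $p$ is in the cloud of $z$ and forms the angle $\psi$ with $z$. Move $z$ along the great circle towards $p/|p|$, to the point $\theta_p(z)$ whose angle $\psi'$ with $p$ satisfies $m(\psi')/m(\psi)=m(\phi)/m(\phi')$. This maps the cap of radius $\phi'$ onto $D_p$ and multiplies $\mu$ by $\eta/M$. By the log-concavity of $m$ and \eqref{angles},
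$$
|\theta_p(z)-z|\le\phi'-\phi\le R^2/(2r).
$$
The number of cloud points $p$ for which $\theta_p(z)$ is not good for $p$ has mean at most $C\eta M$ with respect to $z$. So, outside a set of measure $C\eta$, this number is at most $M/4$ and the cloud is regular. Let $\mathcal I$ consist of the remaining cloud points.

For $p\in\mathcal I$ and $\theta=\theta_p(z)$ put
$$
\xi_p:=\nabla v(\theta)=\eta\theta+(1-\eta)p+\nabla g(\theta).
$$
The first property holds since $v$ is sublinear. For the second, note that $\ip\theta z$ and $\ip pz$ are at least $1-R^2/2$, while
$$
\ip{\nabla g(\theta)}z=g(\theta)+\ip{\nabla g(\theta)}{z-\theta}\ge-\delta-\eta^3R^2 .
$$
Finally, $\xi_p-z-(1-\eta)q_p=\eta(\theta-z)+(1-\eta)(\ip pz-1)z+\nabla g(\theta)$. The three terms have norms at most $\eta^6r$, $r^2/2$ and $\eta^3r/4$.
\end{proof}

We call the directions $z$ in Lemma \ref{inherit} \emph{admissible}. Both the set $\mathcal I$ and the errors in the $\xi_p$ depend on $P$, so $P$ may still have long spikes near $z$. The next lemma says that the spikes can be described by a short list. It is essential that the constant in \eqref{defs} is close to $1$.

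\begin{lem}\label{cover}
For every admissible $z$ there are a vector $\bar\xi$ with $|\bar\xi-z|\le2\eta^3r$ and a set $\cL\ni z$ of at most $\exp(\eta^3n)$ points with the following property. The affine function
\begin{equation}\label{defs}
s(y):=(1+C_2\eta)\Big(\big(\tfrac12+2\eta\big)R-\frac{\ip{\bar\xi}{y-z}}R\Big)
\end{equation}
is positive on $P$, and $\dist(y,\cL)\le s(y)$ for all $y\in P\cap B(z,n^2R)$.
\end{lem}
\begin{proof}
Let $\bar\xi$ be the average of the $\xi_p$, $p\in\mathcal I$. By (R2) the average of the $q_p$ over $\mathcal I$ has norm at most $\eta^3r/2+4n^{-7}r\le\eta^3r$. Hence $|\bar\xi-z|\le2\eta^3r$, and
$$
\xi_p-\bar\xi=(1-\eta)q_p+\zeta_p\qquad\text{with}\quad|\zeta_p|\le3\eta^3r .
$$
Define $h(y):=R^{-1}\max_{p\in\mathcal I}\ip{\xi_p-\bar\xi}y\ge0$. By Lemma \ref{inherit},
\begin{equation}\label{hbound}
h(y-z)\le\big(\tfrac12+\eta\big)R-\frac{\ip{\bar\xi}{y-z}}R,\qquad y\in P .
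\end{equation}
In particular $s>0$ on $P$. For $\eta R\le a\le n^2R$ let
$$
T_a:=\{y:|y|\le n^2R,\ h(y)\le a\},\qquad a':=(1+C_2\eta)a .
$$
We shall cover $T_a$ by $\exp(C\eta^4n\log n)$ balls of radius $a'$. Let $\cL$ consist of $z$ and of the centres of these balls translated by $z$, for all integer multiples $a$ of $\eta R$ in the given range. The lemma then follows from \eqref{hbound}, by rounding $h(y-z)$ up to the next such multiple. If this multiple exceeds $n^2R$, the point $z$ itself is close enough.

Put $\gamma:=R/(3\eta^2r)\le\eta/3$, and consider a ball $B(b,t)$ which meets $T_a$, where $a'<t\le n^2R$. Start with the set of test vectors consisting of $\pm z$ and of the $-\zeta_p/|\zeta_p|$ with $\zeta_p\ne0$. Successively choose points
$$
y_j\in\big(T_a\cap B(b,t)\big)\setminus B(b,a')
$$
such that $w_j:=(y_j-b)/|y_j-b|$ has scalar product at most $\gamma$ with all current test vectors, and add $w_j$ to the test vectors.

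We claim that fewer than $M'$ points can be chosen. Otherwise, the normalized projections of $w_1,\dots,w_{M'}$ onto $z^\perp$ have pairwise scalar products at most $2\gamma\le\eta$. By (R3), all but a fraction $2n^{-7}$ of the $p\in\mathcal I$ satisfy $\ip{q_p}{w_j}\ge(1-C\eta)R$ for some $j$. On the other hand, the numbers $\ip{\xi_p-\bar\xi}b$ have average zero and are at most $3r\cdot2n^2R\le n^3R^2$. So at least a fraction $n^{-4}$ of them are at least $-\eta^2R^2$. For a $p$ with both properties and the corresponding $j$, we have $\ip{\zeta_p}{w_j}\ge-3\eta^3r\gamma=-\eta R$, and therefore
$$
h(y_j)\ge-\eta^2R+(1-C\eta)|y_j-b|\ge-\eta a+(1-C\eta)a'>a ,
$$
provided that $C_2$ is large enough. This contradicts $y_j\in T_a$.

So the process stops with at most $4M$ test vectors. Every $y\in T_a\cap B(b,t)$ outside $B(b,a')$ then satisfies $\ip{y-b}w\ge\gamma|y-b|$ for some test vector $w$. As in the analysis of the perceptron algorithm, this gives
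$$
|y-b-\gamma tw|^2\le|y-b|^2-2\gamma^2t|y-b|+\gamma^2t^2\le(1-\gamma^2)t^2 .
$$
The last step holds since the middle expression is convex in $|y-b|\in[0,t]$. Thus $T_a\cap B(b,t)$ is covered by $B(b,a')$ and at most $4M$ balls of radius $t\sqrt{1-\gamma^2}$.

Starting from $B(0,n^2R)$, repeat this step and discard balls which miss $T_a$. After at most $C\gamma^{-2}\log n$ rounds all radii are at most $a'$. The logarithm of the number of balls is at most $C\gamma^{-2}L\log n\le C\eta^4n\log n$, as required.
\end{proof}

\subsection{A bound for the number of central vertices}\label{sec:central}

We keep the scale $R$ fixed. Let $Z$ and $G$ be independent centred Gaussian vectors with covariance matrices $(1-R^2)\,\mathrm{Id}/n$ and $\mathrm{Id}/n$, and put
$$
X:=Z+RG,\qquad z:=Z/|Z|,\qquad x:=X/v(X)\in\partial P .
$$
Both $z$ and the direction of $x$ are uniformly distributed. We use the subscript $\perp$ for the projection onto $z^\perp$.

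For admissible $z$, let $\bar\xi$, $\cL$ and $s$ be as in Lemma \ref{cover}. They do not depend on $G$. All estimates involving them are made for fixed $Z$, so no measurable selection is needed. Let $\cE$ be the event that
\begin{itemize}
\item[(E1)] $z$ is admissible and $x$ is typical;
\item[(E2)] $\big||Z|-1\big|$, $\big||G|-1\big|$ and $|\ip Gz|$ are at most $\eta$, and $|\ip G{\bar\xi_\perp}|\le\eta R$;
\item[(E3)] $G$ satisfies \eqref{span} with $\tau=3\eta^{3/2}$.
\end{itemize}
Then $\PP(\cE)\ge1-C\eta$. For (E1) this follows from Lemmas \ref{typical} and \ref{inherit}. For (E2), note that $\ip G{\bar\xi_\perp}$ has standard deviation at most $2\eta^3r/\sqrt n\le2\eta^4R$. For (E3), there are at most $\exp(3\eta^3n)$ subspaces of dimension at most two, and each fails with probability at most $\exp(-9\eta^3n/2)$.

On $\cE$ the tangent of the angle between $X$ and $z$ is $(1+O(\eta))R$, and $|x|=1+O(\delta)$. So
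$$
x=\Big(1-\big(\tfrac12+O(\eta)\big)R^2\Big)z+(1+O(\eta))RG_\perp .
$$
Together with (E2) and \eqref{defs} this gives
\begin{equation}\label{onE}
|x-z-RG|\le C\eta R\qquad\text{and}\qquad s(x)\le(1+C\eta)R .
\end{equation}
By \eqref{range} and \eqref{small}, on $\cE$ the whole simplex of $x$ lies in $B(z,n^2R)$.

We call a vertex $y$ of $P$ \emph{central} if $s(y)\le\sqrt\eta\,R$. Such a vertex of the simplex of $x$ is close to the list $\cL$ and need not carry any information about $G$. A volume argument shows that there are few of them.

\begin{lem}\label{central}
For a suitable $C_3$, the probability that $\cE$ occurs and the simplex of $x$ has at least $C_3\sqrt\eta\,n$ central vertices is at most $\eta$.
\end{lem}
\begin{proof}
Fix $Z$, and let $\mathcal B\subset\partial P$ be the set of values of $x$ on the event in question. On each simplex with vertices $y_1,\dots,y_n$ define a map $\Phi$ by doubling the weights of the central vertices and normalizing. That is,
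$$
\Phi\Big(\sum_j\lambda_jy_j\Big):=\frac1\kappa\sum_j\alpha_j\lambda_jy_j,\qquad\kappa:=\sum_j\alpha_j\lambda_j\in[1,2],
$$
where $\alpha_j=2$ if $y_j$ is central and $\alpha_j=1$ otherwise. This is a bijection of the relative interior of the simplex, with Jacobian $\kappa^{-n}\prod_j\alpha_j$. In particular $\Phi$ is injective on $\mathcal B$. Since $s$ is affine, \eqref{onE} gives
$$
s(\Phi(x))\le\frac{s(x)+\sqrt\eta\,R}\kappa\le\frac{(1+C\sqrt\eta)R}\kappa,\qquad x\in\mathcal B .
$$

Split $\mathcal B$ into $n$ parts, on each of which $\kappa$ lies in an interval $[\kappa_0,\kappa_0+1/n]\subset[1,2]$. By Lemma \ref{cover}, the image of such a part is covered by $\exp(\eta^3n)$ balls of radius $(1+C\sqrt\eta)R/\kappa_0$. By convexity, the area of $\partial P$ inside a ball is at most the surface area of that ball. When we divide by the Jacobian, the powers of $\kappa_0$ cancel up to a bounded factor. Summing over the parts we get
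\begin{equation}\label{area}
\cHn(\mathcal B)\le2^{-C_3\sqrt\eta\,n}\,e^{C\sqrt\eta\,n}\vol(\BBn)R^{n-1},
\end{equation}
where $C$ does not depend on $C_3$.

On $\cE$ we have $X=v(X)x$ with $\big|v(X)-|Z|\big|\le3R$ and $|x|\le2$. So the values of $X$ in question fill a volume of at most $CRe^{C\eta n}\cHn(\mathcal B)$. Given $Z$, the density of $X$ at these points is at most
$$
\Big(\frac n{2\pi R^2}\Big)^{n/2}e^{-(1-\eta)^2n/2}\le\frac{e^{\eta n}}{\vol(\BBn)R^n}.
$$
Combining this with \eqref{area} proves the lemma for large $C_3$.
\end{proof}

\subsection{Locating a point from a vertex}

Almost surely $x$ lies in a unique simplex of the triangulation, say $x=\sum_{j=1}^n\lambda_jy_j$. Let $Y$ be the random vertex which, given everything else, equals $y_j$ with probability $\lambda_j$. The vector $Z$ determines $X$ up to an error of size $R$. We now show that $Z$ and $Y$ together determine it much more precisely.

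\begin{lem}\label{estimate}
Let $\omega:=G/|G|$ and $\widehat\omega:=\EE[\omega\mid Z,Y]$. Then $\EE|\omega-\widehat\omega|^2\le C/\log n$.
\end{lem}
\begin{proof}
Since $\widehat\omega$ is the best estimator of $\omega$, it suffices to exhibit, for each $Z$, a suitable function $f$ of $Y$ with values in $\BBn$. Let $b(y)$ be a point of $\cL$ nearest to $y$. If $z$ is admissible and $y\in P\cap B(z,n^2R)$, put
$$
f(y):=\frac{y-b(y)}{s(y)},
$$
and put $f(y):=0$ otherwise. By Lemma \ref{cover} we have $|f|\le1$.

Suppose that $\cE$ occurs. Then $|b(x)-z|\le s(x)+|x-z|\le CR$. By (E3), Lemma \ref{affine} and \eqref{onE},
\begin{align*}
\sum_j\lambda_j\ip G{y_j-b(y_j)}&=\ip G{x-z}-\ip G{b(x)-z}+\Big\langle G,\,b(x)-\sum_j\lambda_jb(y_j)\Big\rangle\\
&\ge(1-C\eta)R-C\eta^{3/2}R\log n\ \ge\ (1-C\eta)R .
\end{align*}
The same bound holds with $\omega$ in place of $G$. On the other hand, $\sum_j\lambda_js(y_j)=s(x)\le(1+C\eta)R$. Using $|\omega-f|^2\le2-2\ip\omega f$ we conclude that
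$$
\sum_j\lambda_js(y_j)\,|\omega-f(y_j)|^2\le2s(x)-2\sum_j\lambda_j\ip\omega{y_j-b(y_j)}\le C\eta R .
$$
So the vertices which are not central contribute at most $C\sqrt\eta$ to $\sum_j\lambda_j|\omega-f(y_j)|^2$.

Outside the event of Lemma \ref{central}, the central vertices have total weight at most $3C_3\sqrt\eta\log n=3C_3/\log n$, because $x$ is typical. The excluded events have probability at most $C\eta$, and $|\omega-f|\le2$ always. The claim follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Let $X$ be centred Gaussian with covariance matrix $\mathrm{Id}/n$, and draw the vertex $Y$ from $X$ as above. Take a Brownian motion independent of $(X,Y)$, and let $\cF_t$ be as in Proposition \ref{Duncan}. Given $\cF_t$, the vector $X$ is Gaussian with mean $Z_t:=\EE[X\mid\cF_t]$ and covariance matrix $\mathrm{Id}/(n+t)$. Define $t_0<\dots<t_J$ by
$$
\frac n{n+t_l}=R_l^2 .
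$$
For each $l$, the vectors $Z=Z_{t_l}$ and $G=(X-Z_{t_l})/R_l$ are then as in Section \ref{sec:central} for the scale $R_l$.

We first restrict attention to the vertices near $z_0:=Z_{t_0}/|Z_{t_0}|$. On the event $\cE$ for the scale $R_0$, \eqref{small} and \eqref{onE} give $|Y-z_0|\le Cn\sqrt\delta+2R_0$. By the definition of $r_2$, either $R_0=\eta^3n\sqrt\delta$ or $R_0=\eta^6$. In both cases the angle between $Y$ and $z_0$ is at most $\rho:=C\eta^{-6}R_0$ on $\cE$. Let $W:=Y$ if this angle is at most $\rho$, and let $W$ be a fixed extra symbol otherwise. Then $\PP(W\ne Y)\le C\eta$.

Since $z_0$ is uniform, the expected number of vertices within angle $\rho$ of $z_0$ is at most $N(C\rho)^{n-1}$. By Jensen's inequality, the conditional entropy of $W$ satisfies
\begin{equation}\label{upperH}
H(W\mid\cF_{t_0})\le\log\big(1+N(C\rho)^{n-1}\big).
\end{equation}

For a lower bound, put $\mathrm e(t):=\EE|X-\EE[X\mid\cF_t,W]|^2$. At time $t_l$ we estimate $X$ by $Z_{t_l}+R_l\widehat\omega$ if $W=Y$, and by $Z_{t_l}$ otherwise. Lemma \ref{estimate} and $\EE(|G|-1)^2\le C/n$ show that $\mathrm e(t_l)\le CR_l^2/\log n$. The function $\mathrm e$ is non-increasing, and consecutive scales differ by a factor $2$. Therefore
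$$
\mathrm e(t)\le\frac C{\log n}\cdot\frac n{n+t},\qquad t_0\le t\le t_J .
$$
The Brownian increments after time $t_0$ are independent of $(X,W,\cF_{t_0})$. So we may apply Proposition \ref{Duncan} to the observations after $t_0$, once conditionally on $\cF_{t_0}$ and once conditionally on $(\cF_{t_0},W)$. With the chain rule for mutual information this yields
\begin{align*}
H(W\mid\cF_{t_0})&\ge I(W;\cF_{t_J}\mid\cF_{t_0})=I(X;\cF_{t_J}\mid\cF_{t_0})-I(X;\cF_{t_J}\mid\cF_{t_0},W)\\
&=\frac12\int_{t_0}^{t_J}\Big(\frac n{n+t}-\mathrm e(t)\Big)\dint t\ \ge\ \Big(1-\frac C{\log n}\Big)\,n\log\frac{R_0}{R_J}.
\end{align*}
Recall that $n^{1/3}\le R_0/R_J\le n$. Comparison with \eqref{upperH} thus gives $N\rho^{n-1}\ge(cR_0/R_J)^{n-1}$. Since $R_J\le2\eta^{-5}\sqrt\delta$, we arrive at
\begin{equation}\label{final}
N\ge\Big(\frac{c\,\eta^6}{R_J}\Big)^{n-1}\ge\Big(\frac{c\,\eta^{22}}\delta\Big)^{\frac{n-1}2}=\Big(\frac{c\,n}{\varepsilon(\log n)^{100}}\Big)^{\frac{n-1}2}.
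\end{equation}

It remains to make the body smooth. Let $\varepsilon\le(\log n)^{-101}$, and construct $K$ for the parameter $2\varepsilon$. By \cite[Section 3.4]{Schneider} there is a symmetric body $K'$ of class $C^2_+$ with $(1-\varepsilon/n)K\subset K'\subset K$. By monotonicity of surface area and volume, every polytope $P$ satisfies
$$
\Delta_s(K,P)\le\Delta_s(K',P)+\varepsilon S(K),\qquad\Delta_v(K,P)\le\Delta_v(K',P)+\varepsilon\vol(K).
$$
So if one of the relative deviations of $P$ from $K'$ is at most $\varepsilon$, then \eqref{final} holds with $2\varepsilon$ in place of $\varepsilon$. This proves Theorem \ref{main} for the body $K'$, with $A=101$.\hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
For the lower bound apply Theorem \ref{main} with
$$
\varepsilon=\tfrac12(\log n)^{-A}\min\{1,nN^{-2/(n-1)}\}.
$$
The number of vertices it requires then exceeds $N$. For the upper bound, any inscribed simplex has relative deviations at most $1$. If $\tau=CN^{-2/(n-1)}<1/2$, the polytope from Proposition \ref{NNR} has at most $N$ vertices, and both of its relative deviations are at most $1-(1-\tau)^n\le n\tau$.
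\end{proof}

\end{document}
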